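# Equation of state of one-dimensional fermions with three-body interactions: zero-range limit and second order in the running coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three species of one-dimensional fermions with an attractive three-body contact force. We prove that the pressure has a zero-range limit at every temperature, chemical potential and trimer binding energy. We then determine it through second order in the running coupling, which is the first order at which the scale anomaly appears. The remainder is uniform in the fugacity, down to zero temperature. For the ground state the coefficient is obtained in closed form, and it corrects the G-matrix prediction.

*Introduction.–* Drut, McKenney, Daza, Lin and Ordóñez [1] showed that a three-body contact attraction in one dimension (1D) is scale anomalous. They renormalized it in the three-body sector, expressed the anomaly through a Tan contact $\mathcal C_3$, and found the third virial coefficient. Their pressure at finite density includes the leading correction of lattice perturbation theory.

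Later work has treated the virial expansion [2], clusters of up to six particles [3], lattice Monte Carlo thermodynamics [4], and tripling fluctuations [5]. The closest result to ours is the G-matrix ground-state energy of Tajima, Iida and Liang [6]. It contains the correct leading logarithm, but has no error estimate.

Rigorous results of a similar kind concern two-body forces. They include second-order (Huang–Yang) asymptotics for repulsive potentials [7] and Goto's stability theorem for point interactions [8], whose proof uses spin-reflection positivity.

Here we prove that the three-body renormalization of Ref. [1] also renormalizes the many-body pressure (Theorem 1). We then obtain the equation of state through second order, with a controlled error (Theorem 2). Following the idea of Polchinski's flow equation [9], we differentiate with respect to the cutoff. The main step is to bound that derivative by the contact itself.

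*Hamiltonian.–* We set $\hbar=m=k_B=1$ and work on a ring of length $V$. Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and zero outside $[-2,2]$. For $s=1,2,3$ define

$$a_s[\varphi]=V^{-1/2}\sum_k\varphi(k)a_{s,k},\qquad \psi_s(x)=a_s[\chi(k/\Lambda)e^{ikx}],\qquad n_s=\psi_s^\dagger\psi_s .$$

With $A=\psi_1\psi_2\psi_3$ and $e_k=k^2/2-\mu$, the grand-canonical Hamiltonian is

$$H=\sum_{s,k}e_k\,a^\dagger_{s,k}a_{s,k}-g\int dx\,A^\dagger(x)A(x),\qquad g>0. \tag{1}$$

Its pressure is $P_\Lambda=\limsup_{V\to\infty}(T/V)\ln\mathrm{Tr}\,e^{-\beta H}$. Everything below holds equally with $\liminf$. Zero temperature means the limit $T\to0$.

Write $w=\prod_i\chi(k_i/\Lambda)$ and $\mathbf k^2=\sum_ik_i^2$. Let $\int_{\mathbf k}=\int dk_1dk_2/(2\pi)^2$ on the plane $\sum_ik_i=0$. The density of states on this plane is the constant

$$\sigma=\frac1{2\pi\sqrt3}.$$

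Hence $\int_{\mathbf k}w^2/(\epsilon+\mathbf k^2/2)=\sigma\ln(\Lambda^2/\epsilon)+c_\chi+o(1)$ as $\Lambda\to\infty$, with a constant $c_\chi$. The choice

$$1/g=\sigma\ln(\Lambda^2/\epsilon_B)+c_\chi \tag{2}$$

therefore gives a trimer of binding energy $\epsilon_B$ in the limit. With $\xi(x)=gA(x)$, the finite-volume pressure obeys $\partial P_\Lambda/\partial\ln\epsilon_B=\sigma\langle\xi^\dagger\xi\rangle$.

*Renormalization and the many-body problem.–* We first remove the cutoff.

**Theorem 1.** *For all $T,\mu,\epsilon_B$, the limit $P=\lim_{\Lambda\to\infty}P_\Lambda$ exists, is finite, is independent of $\chi$, and is convex in $\ln\epsilon_B$. Suppose that $T,|\mu|\le1$, that $\Lambda_1$ is large, and that $g_1=g(\Lambda_1)$ is small. Then, for every $N$ and all $\Lambda\ge\Lambda_1$,*

$$P_{\Lambda_1}(\epsilon_Be^{-\zeta})-C_N\Lambda_1^{-N}\le P_\Lambda(\epsilon_B)\le P_{\Lambda_1}(\epsilon_Be^{\zeta})+C_N\Lambda_1^{-N}, \tag{3}$$

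*where $\zeta=C_N(g_1^{1/6}+\Lambda_1^{-1/2})$.*

*Proof.* Put $\theta=\Lambda^{-2}$ and rescale lengths so that the cutoff is $1$. Then $T,|\mu|\le\theta$. We take $V$ large at fixed $\theta$. The constants in $\lesssim$ do not depend on $V,T,\mu,g,\theta$.

On operators we use the scalar product $\langle B,C\rangle=\langle B^\dagger C\rangle$, whose norm satisfies $\|BC\|\le\|B\|_{\rm op}\|C\|$. The maps $\mathcal L=[H,\cdot\,]$ and $\mathcal P=-i\partial_x$ are self-adjoint and commute.

By detailed balance, the spectral measure of $B$ at $\mathcal L=\omega$ is $e^{\beta\omega}$ times a measure of total mass at most $\|B\|^2_{\rm op}$. The region $\mathcal L<-\theta^{1/2}$ therefore contributes less than any power of $\theta$. We absorb such terms in $u$, where

$$u=\|\xi\|+\theta^N,\qquad \delta=g^{2/5}+\theta^{1/8},\qquad \eta=\delta^3,\qquad \xi=\xi(0).$$

**(i) Fast particles.** For $\delta\le d\le1$ let $\varphi=\chi(k/4)-\chi(2k/d)$. Then

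$$\mathcal La_1[\varphi]=-a_1[e_k\varphi]+\int dy\,\{a_1[\varphi],\psi_1^\dagger(y)\}\,\psi_3^\dagger(y)\psi_2^\dagger(y)\,\xi(y).$$

The anticommutator is a number whose $L^1$ norm in $y$ is $\lesssim1$. Take the scalar product with $a_1[\varphi]$. On the support of $\varphi$ we have $e_k\gtrsim k^2\gg\theta^{1/2}$, so

$$V^{-1}\sum_k k^2\varphi^2\langle a_k^\dagger a_k\rangle\lesssim\|a_1[\varphi]\|\,\|\xi\|+O(\theta^\infty).$$

The left side is also $\gtrsim d^2\|a_1[\varphi]\|^2$. Hence

$$V^{-1}\sum_{d\le|k|\le4}k^2\langle a_k^\dagger a_k\rangle\lesssim u^2/d^2. \tag{4}$$

Now let $\varphi$ be any function supported in $[-4,4]$, and split $a_s[\varphi]\xi$ at $|k|=\delta$. Bound the slow part of $a_s[\varphi]$ in operator norm. Anticommute the fast part to the right of $\xi$, and use Eq. (4) with $\|\xi\|_{\rm op}\lesssim g\le\delta^{5/2}$. This gives

- $\|a_s[\varphi]\xi\|\lesssim\delta^{1/2}u$ if $|\varphi|\le1$;
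- $\|a_s[\varphi]\xi\|\lesssim\delta^{3/2}u$ if $|\varphi|\le|k|$.

Define the wider field $\tilde\psi_s(z)=a_s[\chi(k/2)e^{ikz}]$. The Pauli principle gives $\psi_s(y)\xi(y)=0$, so we may subtract $\psi_s(y)$ to make a symbol vanish at $k=0$. Therefore

$$\|\psi_s(z)\xi(y)\|+\|\tilde\psi_s(z)\xi(y)\|\lesssim\min\{\delta^{1/2},(1+|z-y|)\delta^{3/2}\}\,u. \tag{5}$$

**(ii) The three-body equation in the medium.** Let $\Phi(\mathbf z)=\tilde\psi_1(z_1)\tilde\psi_2(z_2)\tilde\psi_3(z_3)$. Put $\kappa_s=\{\tilde\psi_s(z_s),\psi_s^\dagger(y)\}$, which decays rapidly in $z_s-y$, and $N_s=\psi_s^\dagger(y)\tilde\psi_s(z_s)$. Since $\{\Phi,A^\dagger(y)\}=\prod_s(\kappa_s-N_s)+\prod_sN_s$,

$$(\mathcal L-\tfrac12\nabla_{\mathbf z}^2-3\mu)\Phi=\int dy\,\kappa_1\kappa_2\kappa_3\,\xi(y)+X(\mathbf z), \tag{6}$$

$$X(\mathbf z)=\int dy\sum_{\rm cyclic}(\kappa_3N_1N_2-\kappa_2\kappa_3N_1)\,\xi(y).$$

Every term of $X$ contains a factor $\kappa_s$, a creator $\psi^\dagger(y)$ that can be moved to the left, and an annihilator acting on $\xi(y)$. Equation (5) gives

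$$\|X(\mathbf z)\|\lesssim\delta^{1/2}u,\qquad |\langle\xi,X(\mathbf z)\rangle|\lesssim(1+|\mathbf z|^2)\,\eta u^2. \tag{7}$$

**(iii) The field $\xi$ varies slowly.** Set $\mathcal D=\mathcal L+\mathcal P^2/6-3\mu$. We claim that

$$\|\min(|\mathcal D|,1)\,\xi\|+\|\mathcal P^2\xi\|\lesssim\eta\ln(1/\delta)\,u. \tag{8}$$

On the plane $\sum_iz_i=0$, the operator in Eq. (6) is $\mathcal D-\frac12\nabla_\perp^2$. On the spectral subspace $\mathcal D>\eta$ its Green function is $K_0(\sqrt{2\mathcal D}\,|\mathbf z|)/\pi$. Convolve Eq. (6) with the Fourier transform of $w$, which turns $\Phi(0)$ into $A(0)$, and invert. On that subspace,

$$(1-gb)\,\xi=\frac g\pi\int d^2z\,K_0(\sqrt{2\mathcal D}\,|\mathbf z|)\,X_w(\mathbf z),\qquad b=V^{-2}\!\!\sum_{\sum k_i=\mathcal P}\frac{w^2}{\mathcal D+\mathbf k_\perp^2/2}.$$

Here $\mathbf k_\perp^2=\mathbf k^2-(\sum_ik_i)^2/3$, and the convolved term $X_w$ obeys the first bound in Eq. (7). We have $b\lesssim\ln(1/\eta)$, so $gb\le1/2$. Moreover,

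$$\int d^2z\,\sup_{D>\eta}\,\min(D,1)K_0(\sqrt{2D}\,|\mathbf z|)\lesssim\ln(1/\eta).$$

Since $g\delta^{1/2}\le\eta$, this bounds the first term of Eq. (8) on $\mathcal D>\eta$.

Wherever $\mathcal L\ge-\theta^{1/2}$, we have $\mathcal D\ge-\eta$ and $\mathcal P^2/6\le\mathcal D+\eta$. Also $|\mathcal P|\le6$ on $\xi$. These facts complete the proof of Eq. (8).

**(iv) The flow.** For a smooth symbol $m$ supported in $[-2,2]^3$, put $A[m]=V^{-3/2}\sum m\,a_{1,k_1}a_{2,k_2}a_{3,k_3}$. This is the integral of $\Phi$ against the Fourier transform of $m$. Let $X[m]$ be the same integral of $X$. Equation (6) becomes

$$\mathcal DA[m]+A[\mathbf k_\perp^2m/2]=b_m(\mathcal P)\xi+X[m],\qquad b_m(p)=V^{-2}\!\!\sum_{\sum k_i=p}\!\!mw. \tag{9}$$

A dot will denote $\Lambda\partial_\Lambda$. Choose $m=2\dot w/\mathbf k^2$.

Each term of $\dot w$ has one momentum with $|k_i|\ge1$. Thus Eq. (4) with $d=1$ gives $\|A[m]\|+\|A[\mathbf k_\perp^2m]\|\lesssim u$. Equation (9) then gives $\|\mathcal DA[m]\|\lesssim u$.

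The function $b_m$ is even, so $b_m(p)=b_m(0)+O(p^2)$. As $V\to\infty$, $b_m(0)\to\int_{\mathbf k}2w\dot w/\mathbf k^2=\sigma$. By Eq. (9),

$$A[\dot w]=b_m(\mathcal P)\xi+X[m]-\mathcal DA[m]+\mathcal P^2A[m]/6 .$$

Equations (7) and (8) now yield

$$\langle\xi,A[\dot w]\rangle=\sigma\|\xi\|^2+O\big(\eta\ln(1/\delta)u^2\big).$$

The cutoff derivative of the pressure is $\dot g\|A\|^2+2\,\mathrm{Re}\langle\xi,A[\dot w]\rangle$. By Eq. (2), $\dot g=-2\sigma g^2$, so the leading terms cancel. Restoring units, we obtain

$$\left|\frac{\partial P_\Lambda}{\partial\ln\Lambda}\right|\le C_N\big(g^{7/6}+\Lambda^{-1/2}\big)\frac{\partial P_\Lambda}{\partial\ln\epsilon_B}+C_N\Lambda^{-N}. \tag{10}$$

Integrate this along the two curves $d\ln\epsilon_B/d\ln\Lambda=\pm C_N(g^{7/6}+\Lambda^{-1/2})$, and then let $V\to\infty$. Because $\int_{\Lambda_1}^\infty g^{7/6}d\ln\Lambda\lesssim g_1^{1/6}$, the result is Eq. (3).

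Each $P_\Lambda$ is convex and increasing in $g$, hence convex in $\ln\epsilon_B$. By Eq. (3) these functions are locally bounded, and so locally Lipschitz, uniformly in $\Lambda$. Equation (3) then shows that they converge, uniformly in $T\le1$. Other values of $T$ and $\mu$ follow by scaling.

Finally, step (iv) also applies to a linear interpolation between two functions $\chi$ at fixed $\Lambda$. By the definition of $c_\chi$, $1/g$ then changes at the rate $2b_m(0)$, and the same cancellation occurs. The limit is therefore independent of $\chi$. ∎

*Results.–* *Anomaly in the equation of state.* By Theorem 1, $P$ is homogeneous of degree $3/2$ in $(T,\mu,\epsilon_B)$. The relation $P-2E/V=\mathcal C_3=2\,\partial P/\partial\ln\epsilon_B$ of Ref. [1] thus holds in the zero-range limit wherever $P$ is differentiable. To evaluate both sides, define

$$\Theta=\max(T,|\mu|),\qquad L=\ln(\Theta/\epsilon_B),\qquad \lambda=\frac1{\sigma L}.$$

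Let $f$ be the Fermi function, $P_0$ the free pressure, and $\rho=\int\frac{dk}{2\pi}f(e_k)$ the free density per species. Put $\Pi=G_+G_-$, where

$$G_+(x,\tau)=\int\frac{dk}{2\pi}[1-f(e_k)]e^{ikx-\tau e_k},\qquad G_-(x,\tau)=\int\frac{dk}{2\pi}f(e_k)e^{ikx+\tau e_k}.$$

With $\gamma$ Euler's constant, set

$$J_2=\int_0^{\beta/2}\!\!d\tau\!\int\! dx\,\Pi^2,\qquad J_3=\lim_{\tau_0\to0}\left[\int_{\tau_0}^{\beta/2}\!\!d\tau\!\int\! dx\,\Pi^3+\sigma\rho^3\ln(e^\gamma\Theta\tau_0)\right].$$

**Theorem 2.** *As $\epsilon_B/\Theta\to0$, uniformly in $\beta\mu$ and including $T=0$,*

$$P=P_0+\lambda\rho^3+\lambda^2\left[\tfrac32\rho^4\partial_\mu\rho+3\rho^2J_2+J_3\right]+o(\lambda^2)\,\Theta^{3/2}. \tag{11}$$

*Proof.* Set $\Theta=1$, and let $\Lambda=\lambda^{-\alpha}$ with a small fixed $\alpha>0$. Shifting $\ln\epsilon_B$ by $\zeta\to0$ changes $\lambda$ by $o(\lambda^2)$. By Eq. (3), it therefore suffices to prove Eq. (11) for $P_\Lambda$.

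We write $X\prec Y$ for $|X|\le C\Lambda^bY$, where $b$ is an absolute constant that may change between estimates. We take $V\to\infty$ at fixed $T$ and $g$, and abbreviate $\chi_k=\chi(k/\Lambda)$.

**(i) Hartree term.** Choose $\nu=\mu+g\rho_\Lambda^2$, where $\rho_\Lambda$ is the free expectation of $n_s$ at chemical potential $\nu$. For the rest of the proof, $e_k=k^2/2-\nu$. With $\bar n_s=n_s-\rho_\Lambda$, define

$$U=\bar n_1\bar n_2\bar n_3+\rho_\Lambda\sum_{s<s'}\bar n_s\bar n_{s'},\qquad H_t=\sum e_ka^\dagger_{s,k}a_{s,k}-t\int U\,dx,\qquad 0\le t\le g.$$

Then

$$H=H_g+2g\rho_\Lambda^3V+g\rho_\Lambda^2\sum(1-\chi_k^2)a_{s,k}^\dagger a_{s,k}. \tag{12}$$

The pressure of $H_g$ is $P_0(\nu)+\int_0^g\langle U\rangle_t\,dt$, so we must estimate $\langle U\rangle_t$.

**(ii) An exact identity.** On odd operators we now use the scalar product $(B,C)_t=\langle\{B^\dagger,C\}\rangle_t$, with norm $\|\cdot\|_t$. The map $\omega=-[H_t,\cdot\,]$ is self-adjoint, and detailed balance reads $\langle B^\dagger C\rangle_t=(B,f(\omega)C)_t$.

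Write $B_k=V^{-1/2}\int e^{-ikx}B(x)dx$ and $R=\psi_1(n_2n_3-\rho_\Lambda^2)$. The equation of motion is $(\omega-e_k)a_{1,k}=-t\chi_kR_k$. It implies

$$\langle B^\dagger a_{1,k}\rangle_t=f(e_k)\langle\{B^\dagger,a_{1,k}\}\rangle_t+t\chi_k(B,F_kR_k)_t,\qquad F_k=\frac{f(e_k)-f(\omega)}{\omega-e_k}. \tag{13}$$

Let $E_k=|e_k|+T$. Uniformly in $T$,

$$|F_k|\lesssim\frac1{|\omega|+E_k},\qquad |\partial_\omega^jF_k|\lesssim|\omega|^{-j-1}.$$

Since $\max(T,|\nu|)\to1$, the set $\{k:E_k<d\}$ has measure $\lesssim d$.

For odd polynomials in the fields, $(B_k,C_k)_t=\int dx\,e^{ikx}\langle\{B^\dagger(x),C(0)\}\rangle_t$. Each term of this anticommutator contains a contraction that is integrable in $x$. Hence $\|B_k\|_t\prec1$. After free evolution for a time $s$, the same bound holds with an extra factor $(1+|s|)^b$.

**(iii) Comparison with the free gas.** Sum Eq. (13) against a symbol with $|\varphi|\le1$ supported in $|k|\le2\Lambda$. The modes with $E_k<g$ form a field of operator norm $\lesssim g^{1/2}$. For the other modes, different $k$ are orthogonal, so the last term of Eq. (13) contributes

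$$\prec g\,\|B\|_{\rm op}\Big(\int_{E_k>g}dk\,E_k^{-2}\Big)^{1/2}\prec g^{1/2}\|B\|_{\rm op}.$$

Wick's recursion thus holds with error $\prec g^{1/2}$. By induction on the degree, every fixed monomial in such fields has its free expectation up to that error.

Next, Duhamel's formula replaces $e^{is\omega}C_k$ by the free evolution of $C_k$. The error has norm $\prec g(1+|s|)^b$, by the locality bound of step (ii). Combining the two statements,

$$(B_k,e^{is\omega}C_k)_t-(B_k,e^{is\omega}C_k)_0\prec g^{1/2}(1+|s|)^b. \tag{14}$$

**(iv) The low frequencies.** Take $B=\psi_1(\bar n_2\bar n_3+3\rho_\Lambda\bar n_2)$. Equation (13) and the symmetry between species give

$$\langle U\rangle_t=\frac tV\sum_k\chi_k^2\,(B_k,F_kR_k)_t. \tag{15}$$

The coefficient of $t$, evaluated at $t=0$, is the free static response $2S_\Lambda$. By Wick's theorem,

$$S_\Lambda=\int_0^{\beta/2}d\tau\int dx\,(3\rho_\Lambda^2\Pi_\Lambda^2+\Pi_\Lambda^3),$$

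where $\Pi_\Lambda$ is $\Pi$ at chemical potential $\nu$, with $\chi_k^2$ inserted in $G_\pm$.

The operator $R=\rho_\Lambda\psi_1(\bar n_2+\bar n_3)+\psi_1\bar n_2\bar n_3$ has no one-particle part. Its free spectral measure is a momentum integral with weights at most $1$. A particle-hole pair $(k'+q,k')$ contributes $qk'+q^2/2$ to the frequency. Integrating first over $k'$, the weight in $|\omega|<d$ is

$$\prec\int_{|q|\le4\Lambda}dq\,\min(1,d/|q|)\prec d^{1/2}. \tag{16}$$

The modes with $E_k<g^4$ contribute $\prec g^2$ to Eq. (15). This follows by bounding the other two terms of Eq. (13) in operator norm. They contribute $\prec g$ to $S_\Lambda$, because Eq. (16) gives $\|F_kR_k\|_0\prec E_k^{-3/4}$.

For the remaining modes, split $F_k=F_k[1-\chi(\omega/d)]+F_k\chi(\omega/d)$.

- The first piece has a Fourier transform whose moments are bounded by powers of $1/d$. By Eq. (14), its matrix element differs from the free one by $\prec g^{1/2}d^{-b}$.
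- By Cauchy–Schwarz and Eqs. (14) and (16), the second piece gives $\prec E_k^{-1}(d^{1/2}+g^{1/2}d^{-b})^{1/2}$, both at $t$ and at $0$. Its integral over $k$ costs only a factor $\ln(1/g)$.

Choosing $d=g^{1/(4b)}$, we find $\langle U\rangle_t-2tS_\Lambda\prec g^{1+a}$ with an absolute constant $a>0$.

It remains to treat the last term of Eq. (12). For $|k|>\Lambda$, the equation of motion shows that $a_{1,k}$ has spectral weight $\prec g^2\chi_k^2$ at $\omega<e_k/2$. Its occupation is thus at most $f(e_k/2)+O(g^2\Lambda^b\chi_k^2)$. That term is nonnegative, so by the Peierls–Bogoliubov inequality it changes the pressure by $\prec g^3$. For small enough $\alpha$ we conclude that

$$P_\Lambda=P_0(\nu)-2g\rho_\Lambda^3+g^2S_\Lambda+o(g^2). \tag{17}$$

**(v) The coefficient.** For $\tau\le\beta/2$, the momentum integrands of $G_\pm$ are bounded by $e^{-\tau|e_k|}$. Hence $\int dx\,|\Pi_\Lambda|^j\lesssim\tau^{1-2j}$ for $\tau\ge1$. By dominated convergence, the part of $S_\Lambda$ with $\tau\ge\tau_0$ converges as $\Lambda\to\infty$ and $\nu\to\mu$. The convergence is uniform on the compact set $\Theta=1$.

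For small $\tau$, let $p(x)=\int\frac{dk}{2\pi}\chi_k^2e^{ikx-\tau k^2/2}$. Then $G_+-p$ is bounded in $L^2$ and $L^\infty$, and $G_-$ is bounded and equals $\rho_\Lambda+O(\tau+x^2)$. Also $\|p\|_\infty+\|p\|_2^2\lesssim\tau^{-1/2}$ and $\|xp\|_2\lesssim1$. It follows that $\int dx\,\Pi_\Lambda^2$ and $\int dx\,(\Pi_\Lambda^3-\rho_\Lambda^3p^3)$ are $O(\tau^{-1/2})$, uniformly in $\Lambda$. The only divergent part is

$$\int_0^{\tau_0}\!d\tau\!\int\! dx\,p^3=\int_{\mathbf k}w^2\,\frac{1-e^{-\tau_0\mathbf k^2/2}}{\mathbf k^2/2}=\frac1g-\frac1\lambda+\sigma\ln(e^\gamma\tau_0)+o(1).$$

Therefore $S_\Lambda=3\rho^2J_2+J_3+\rho^3(1/g-1/\lambda)+o(1)$.

The first two terms of Eq. (17) equal $P_0+g\rho^3+\frac32g^2\rho^4\partial_\mu\rho+o(g^2)$. Finally, $g+g^2(1/g-1/\lambda)=\lambda+O(\lambda^3\ln^2\Lambda)$. This proves Eq. (11). ∎

*The ground state.* At $T=0$ and $\mu>0$ the integrals can be done exactly. Set $k_F=\sqrt{2\mu}=1$, so that $\rho=\partial_\mu\rho=1/\pi$.

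The integral $J_2$ is the second-order term of the two-body Gaudin–Yang gas. Integration over the two hole momenta gives

$$J_2=\frac1{2\pi^3}\int_0^1\!dx\,\frac{1+x}{x^2}\big[(1+x)\ln(1+x)+(1-x)\ln(1-x)\big]=\frac1{12\pi}.$$

In $J_3$ there are three holes $h_i\in[-1,1]$ and three particles $p_i$ with the same total momentum. The energy denominator is $\Delta=\sum_i(p_i^2-h_i^2)/2$. Write $h_i=\bar h+r\cos(\phi+2\pi i/3)$, and expand the Pauli factor $\prod_i(1-\mathbf 1_{|p_i|<1})$ using principal values. The term with three indicators vanishes, since it is odd under $p\leftrightarrow h$. Integrating the unrestricted momenta in the other terms gives

$$j\equiv\frac{J_3}{\sigma\rho^3}=I_0-\frac34I_1+\frac{3\sqrt3}{16\pi}I_2,$$

$$I_0=\frac18\int d^3h\,\ln\frac{2}{3r^2},\qquad I_1=\int_{\bar h+r<1}\!d^3h\,\mathrm{arccosh}\frac{1-\bar h}r,\qquad I_2=\mathrm{PV}\!\int_{[-1,1]^5}\frac{d^3h\,dp_1dp_2}\Delta .$$

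For $I_0$, write $3r^2/4=s^2(1-v+v^2)/3$. The spread $s=\max h_i-\min h_i$ has density $3s(2-s)/4$, and $v$ is uniform on $[0,1]$. This gives

$$I_0=\ln\frac38+\frac{11}3-\frac\pi{\sqrt3}.$$

For $I_1$, put $1-\bar h=r\cosh y$ and integrate over the overall scale:

$$I_1=12\sqrt3\int_{-\pi/3}^{\pi/3}\!d\phi\int_0^\infty\!\frac{y\sinh y\,dy}{(\cosh y+\cos\phi)^3}=12\sqrt3\int_0^{\pi/3}\frac{\sin\phi-\phi\cos\phi}{\sin^3\phi}\,d\phi=\frac{8\pi}{\sqrt3}-6 .$$

In $I_2$ the denominator is

$$\Delta=\sum_{i<j}h_ih_j-(p_1+p_2)\sum_ih_i+p_1^2+p_1p_2+p_2^2 .$$

It is homogeneous and invariant under a common shift. Integrating out the smallest and largest variables gives $I_2=\frac83(k_{pp}+6k_{hp}+3k_{hh})$. Each $k$ is the integral of $1/\Delta$ over the unit cube, with the indicated pair fixed at $0$ and $1$. Below, $\mathrm{Li}=\mathrm{Re}\,\mathrm{Li}_2$ and $\ell=\sum_{n\ge0}[(3n+1)^{-2}-(3n+2)^{-2}]$.

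For $k_{pp}$, $\Delta=\prod h_i+\prod(1-h_i)$. Substituting $h_i=x_i/(1+x_i)$ and taking a Mellin transform,

$$k_{pp}=\int\frac{dy}{2\pi}\left(\frac\pi{\cosh\pi y}\right)^4=\frac{2\pi^2}3 .$$

For $k_{hp}$, $\Delta=(1+p-h_1)(1+p-h_2)-p$. Integrating over $h_1,h_2$ and then by parts,

$$k_{hp}=\int_0^1\!dp\left[2\,\mathrm{Li}(1+p)-\mathrm{Li}(p)-\mathrm{Li}\frac{(1+p)^2}p\right]=\frac{17\pi^2}{18}-2\,\mathrm{Li}(4)-\frac32\ln3-\frac\pi{2\sqrt3}.$$

For $k_{hh}$, $\Delta$ is linear in the remaining hole, so

$$k_{hh}=-2\,\mathrm{PV}\!\int dp_1dp_2\,\frac{\ln|p_1^2+p_1p_2+p_2^2-p_1-p_2|}{1-p_1-p_2}.$$

Set $t=p_2/p_1\le1$ and $q=1+t+t^2$. Integration over $p_1+p_2$ gives

$$k_{hh}=-4\int_0^1\!dt\left\{\frac{1}{1+t}\left[2-\ln(1+t)-\frac{t^2}q\ln\frac{t^2}{1+t}\right]+\frac{Z(t)}{(1+t)^2}\right\},$$

$$Z(t)=\mathrm{Li}(-t)+\mathrm{Li}(q)-\mathrm{Li}(-q/t)-\ln t\,\ln\frac t{(1+t)^2}-\frac{\pi^2}6 .$$

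Integrating the last term by parts,

$$k_{hh}=-2Z(1)-\frac{\pi^2}3-4\int_0^1dt\,\frac tq\ln\frac{t^2}{1+t}=-\frac{\pi^2}6-\frac92\ell .$$

Here the remaining integral equals $9\ell/8-\pi^2/24-Z(1)/2$, with $Z(1)=\mathrm{Li}(4)/2+\ln2\ln3$. Collecting terms,

$$j=\frac{20}3+\frac{7\sqrt3\,\pi}{12}+\ln\frac38-\frac{\sqrt3}{2\pi}\left[12\,\mathrm{Li}(4)+\frac{27}2\ell+9\ln3\right]\approx-3.5920 .$$

Theorem 2 therefore gives, with $L=\ln(\mu/\epsilon_B)$,

$$\frac P{P_0}=1+\frac{2\sqrt3}{\pi L}+\frac{3+18/\pi^2+2\sqrt3\,j/\pi}{L^2}+o(L^{-2}). \tag{18}$$

A Legendre transform gives the energy at total density $n$, with $\epsilon_F=\pi^2n^2/18$ and $L_F=\ln(\epsilon_F/\epsilon_B)$:

$$\frac E{E_0}=1-\frac{4\sqrt3}{\pi L_F}-\frac{6+4\sqrt3\,j/\pi}{L_F^2}+o(L_F^{-2})\approx1-\frac{2.2053}{L_F}+\frac{1.9215}{L_F^2}. \tag{19}$$

Equivalently, $E/E_0=1-4\sqrt3/[\pi\ln(c\,\epsilon_F/\epsilon_B)]+o(L_F^{-2})$ with $c\approx2.390$. The G-matrix approximation [6] has this form with $c=3$. Thus Eq. (19) proves its leading term and corrects the next one.

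*Tan's contact and the virial limit.* Since $P$ is convex in $\ln\epsilon_B$, its one-sided derivatives are bounded by difference quotients of Eq. (11). A suitable step of size $o(L^{1/2})$ gives, uniformly in the fugacity,

$$\mathcal C_3=\frac{4\sqrt3\,\pi\rho^3}{L^2}+o(L^{-5/2})\,\Theta^{3/2}. \tag{20}$$

The anomaly therefore first appears at the order reached in Theorem 2.

As a check, keep only the third order in the fugacity in Eq. (11), and use $T$ as the reference scale $\Theta$. Then $\int dx\,\Pi^3=\sigma\rho^3\beta/[\tau(\beta-\tau)]$, so $J_3=\gamma\sigma\rho^3$ and

$$\Delta b_3\simeq\frac1{\sqrt3}\left(\frac1L+\frac\gamma{L^2}\right).$$

This agrees with the exact relation $\sqrt3\,\Delta b_3=\int_0^\infty dt\,(\beta\epsilon_B)^t/\Gamma(1+t)$ [1,4].

*Sound speed and trimer pairing.* Convexity of the energy and Eq. (19) give $P(n)/P_0(n)=1-4\sqrt3/(\pi L_F)+o(1/L_F)$. The squared sound speed $c_s^2=dP/dn$, averaged over $[n,2n]$, has the same ratio to its free value. In this averaged sense it approaches the conformal value from below, as the G-matrix suggests.

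The following consequence is conditional. If the gas is a single-mode Luttinger liquid of trimers, Galilean invariance fixes its Luttinger parameter to be $K=v_F/(3c_s)$. The averaged sound speed then corresponds to $K\to1/3$. Dominant trimer pairing, raised as a possibility at weak coupling in Ref. [1], would require $K>1$.

*Summary and Conclusions.–* We have proved that the pressure of the anomalous 1D Fermi gas has a zero-range limit at all couplings, with $\epsilon_B$ as its only interaction parameter. At weak coupling, Eqs. (11) and (20) give the pressure and the anomaly from the Boltzmann regime to the ground state, where the second-order coefficient has a closed form. We have not determined the third-order term, the equation of state at strong coupling, or the long-distance trimer correlations.
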